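\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\title{Subadjunction in codimension 2 without moduli of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adjunction, log canonical center, logarithmic form}

\begin{document}

\begin{abstract}
We give a short proof of Kawamata's subadjunction theorem for minimal log canonical centers of codimension 2. The moduli space of pointed stable curves is replaced by an explicit formula for log discrepancies, proved by arranging points of the projective line in pairs.
\end{abstract}

\maketitle

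\section*{Introduction}

When a prime divisor $S$ has coefficient 1 in the boundary of a log canonical pair $(X,D)$, taking residues turns $K_X+D$ into a log canonical divisor on the normalization of $S$. A log canonical center $W$ of codimension 2 need not lie on any such $S$. For instance, let $D$ consist of three planes through a line $W\subset\PP^3$, each with coefficient $\frac23$. The residue then lives on the exceptional divisor of the blow-up of $W$, which is a family of rational curves over $W$, and it has to be brought down to the base. Kawamata showed that this can always be done for a minimal center \cite[Theorem 1]{K2}. Our aim is to give a simpler proof of his theorem. We work over $\C$.

\begin{theorem}\label{main}
Let $(X,D)$ be an LC pair, where $X$ is a normal KLT variety and $D$ is an effective $\Q$-Cartier $\Q$-divisor. Let $W$ be a minimal LC center of $(X,D)$, of codimension $2$. Then $W$ is normal, and the following hold.

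(1) There are canonically determined effective $\Q$-divisors $M_W$ and $D_W$ on $W$ with
\[
(K_X+D)|_W\sim_\Q K_W+M_W+D_W.
\]

(2) $M_W$ depends only on $(X,D')$, where $D'$ is the part of $D$ formed by the components containing $W$.

(3) The pair $(W,M'_W+D_W)$ is KLT for some effective $\Q$-divisor $M'_W\sim_\Q M_W$.
\end{theorem}

In the 1995 preprint version of \cite{K2}, whose numbering we follow, $X$ is assumed affine in (3). We do not need this assumption. That it can be dropped is known, as a consequence of the semi-ampleness of the moduli part in relative dimension 1; see \cite[Section 8]{PS} and \cite[Corollary 7.3]{FH}.

The difficulty of the theorem is the positivity of the moduli part, and the proofs known to us obtain it in one of two ways. In \cite{K2} and \cite{PS}, one maps a finite cover of a model of $W$ to the moduli space $\overline M_{0,n}$, compares the given family with the universal one, and proves a positivity theorem on $\overline M_{0,n}$. The arguments which apply in any codimension (\cite{K3}, \cite{FG}, \cite{BFMT}) rest on Hodge theory. The elementary method of \cite{Fl} avoids both, but it concerns the denominators of the moduli part and not its positivity.

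We use no moduli space and no positivity theorem, and we never describe a degenerate fiber. Each way of arranging the boundary points of the generic fiber in pairs gives a product $\omega_J$ of logarithmic 1-forms. Every $\omega_J$ bounds from below the log discrepancies over a given valuation of the base, and one of these bounds is attained (Theorem \ref{formula}). The resulting formula exhibits the moduli part as the movable part of an explicit linear system. Up to a factor, $M_W$ is a particular member of this system and $M'_W$ is a general one.

The forms $\omega_J$ are Kawamata's; he uses their product \cite[Lemma 2]{K2}. Koziarz and Nguyen \cite{KN} compute the divisors of such forms on $\overline M_{0,n}$, and in coordinates they are Kempe's invariants of points on a line \cite{Ke}. Lemma \ref{pair} is the classical semistable reduction of a binary form, followed by an ordering device which Fedorchuk \cite[Section 3]{Fe} uses to prove freeness on $\overline M_{0,n}$. Our order of a form along a valuation is the weight of \cite{MN}, up to normalization. Lemma \ref{place} consists of standard perturbation and connectedness arguments of Kawamata, Koll\'ar and Shokurov (cf.\ \cite[Theorem 1.6]{K1} and \cite[Sections 1.4, 2.2]{A}), and we include its proof. Our contribution is to deduce the theorem directly from the formula of Theorem \ref{formula}.

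\section{Proof of the main theorem}

The terms LC and KLT will also be applied to pairs whose boundary is not effective. An LC place is a divisor of log discrepancy 0, and SNC stands for simple normal crossing. Besides the theorems of Hironaka and Bertini, we use the following standard facts.

\begin{itemize}
\item[(V)] If $\mu:Y\to X$ is projective and birational, $Y$ is smooth, $\Theta$ is a $\Q$-divisor with SNC support and $-(K_Y+\Theta)$ is $\mu$-nef, then $R^1\mu_*\OO_Y(\lceil-\Theta\rceil)=0$ \cite[Theorem 1-2-3]{KMM}.
\item[(R)] KLT singularities are rational \cite[Theorem 5.22]{KM}.
\item[(S)] An SNC pair with coefficients at most 1 is LC, and its LC centers are the irreducible components of the intersections of divisors of coefficient 1 \cite[Corollary 2.11]{Ko}.
\end{itemize}

A \emph{divisorial valuation} of a function field over $\C$ is a valuation $v=e\ord_Q$, where $e\in\Q_{>0}$ and $Q$ is a prime divisor on a normal model. For a nonzero rational $m$-canonical form $\theta$ we put
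\[
v(\theta)=e(\ord_Q\theta+m).
\]
This is additive in products of forms and functions. A valuation of a finite extension field is divisorial if and only if its restriction is, and by the Hurwitz formula the two give the same value to $\theta$ (cf.\ \cite[Lemma 2.45 and the proof of Proposition 5.20]{KM}).

\medskip

Let $K$ be the function field of a variety of dimension $n\ge1$. Let $C$ be a smooth projective geometrically connected curve of genus 0 over $K$, and $B$ a $\Q$-divisor of degree 2 on $C$ with coefficients in $[0,1]$. Let $m$ be the least positive integer such that $mB$ is integral. Since $m(K_C+B)$ has degree 0, there is a rational $m$-canonical form $\omega$ on $C/K$ with divisor $-mB$. It is unique up to a factor in $K^*$.

Take a finite Galois extension $K'/K$ over which the points of $B$ are rational. Then $C_{K'}\cong\PP^1_{K'}$, and $mB$ is a sum of $2m$ points, none of which occurs more than $m$ times. A \emph{pairing} is a sequence $J=(P_1,\dots,P_{2m})$ of points such that
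\[
P_1+\dots+P_{2m}=mB,\qquad P_i\ne P_{m+i}\quad(1\le i\le m).
\]
The first lemma shows in particular that pairings exist.

\begin{lemma}\label{pair}
Let $v$ be a divisorial valuation of $K'$ with residue field $k$. There are a coordinate $t$ on $C_{K'}$, finite at the points of $B$, and a pairing $J$ such that $t(P_i)$ and $t(P_{m+i})$ have different reductions in $\PP^1(k)$ for $1\le i\le m$.
\end{lemma}

\begin{proof}
Start with any coordinate in which the points $z_1,\dots,z_{2m}$ of $mB$ are finite. For a set $I$ of $m+1$ indices, put $\rho(I)=\min_{i,j\in I}v(z_i-z_j)$. This is finite, because no point occurs $m+1$ times. Choose $I$ with $\rho(I)$ maximal. By an affine change of coordinate, move two points at which this minimum is attained to 0 and 1. Now $\rho(I)=0$, and $v(z_i)\ge0$ for $i\in I$. Hence fewer than $m$ of the $z_i$ reduce to $\infty$. By the maximality of $\rho(I)$, at most $m$ of them reduce to any given finite point. Renumber the $z_i$ so that those with the same reduction are consecutive. Then $z_i$ and $z_{m+i}$ have different reductions.
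\end{proof}

For a pairing $J$, choose functions $u_i$ on $C_{K'}$ with $\dv u_i=P_i-P_{m+i}$. The form $\omega_J=\prod_{i=1}^m d\log u_i$ depends only on $J$, and its divisor is $-mB$. Thus
\[
\omega_J=h_J\,\omega,\qquad h_J\in K'^*.
\]
Let $p$ be the number of pairings. We have $p\ge2$, as $P_1$ and $P_{m+1}$ can be exchanged. The Galois group permutes the $h_J$, so their elementary symmetric functions $c_1,\dots,c_p$ lie in $K$, and $c_p\ne0$. For a divisorial valuation $v$ of $K$ and any extension $v'$ of $v$ to $K'$, we set
\begin{equation}\label{lambda}
\lambda(v)=\frac1m\min_{1\le l\le p}\frac{v(c_l)}{l}=\frac1m\min_J v'(h_J).
\end{equation}
To see that the two expressions agree, let $b=\min_Jv'(h_J)$. Clearly $v(c_l)\ge lb$ for all $l$. Equality holds when $l$ is the number of $J$ with $v'(h_J)=b$, since exactly one term of $c_l$ then has value $lb$.

Fix a nonzero rational $n$-form $\alpha$ of $K$. Identifying $\alpha\otimes du$ with $\alpha\wedge du$, we regard $\theta=\alpha^m\otimes\omega$ as an $m$-canonical form of the function field $K(C)$ over $\C$.

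\begin{theorem}\label{formula}
For every divisorial valuation $v$ of $K$,
\[
\min_w\frac{w(\theta)}m=v(\alpha)-\lambda(v),
\]
where $w$ runs over the divisorial valuations of $K(C)$ which extend $v$.
\end{theorem}

\begin{proof}
By \eqref{lambda} and the invariance of $w(\theta)$ and $v(\alpha)$ under finite extensions, it is enough to treat each extension of $v$ to $K'$. So we assume $K=K'$. For every pairing $J$ we have $h_J\theta=\prod_i(\alpha\wedge d\log u_i)$, and therefore
\begin{equation}\label{sum}
w(\theta)=\sum_{i=1}^m w(\alpha\wedge d\log u_i)-v(h_J).
\end{equation}

Write $v=e\ord_Q$ with $Q$ on a smooth model $V$. Take local coordinates $y_1,\dots,y_n$ at a general point of $Q$ such that $Q=\{y_1=0\}$. Then
\[
\alpha=h\,d\log y_1\wedge\dots\wedge d\log y_n
\]
with $v(h)=v(\alpha)$. A wedge product of logarithmic differentials has at most a simple pole along any prime divisor. Hence $w(\alpha\wedge d\log u_i)\ge w(h)=v(\alpha)$. Applying \eqref{sum} to a pairing with $v(h_J)$ minimal, we get $w(\theta)\ge mv(\alpha)-m\lambda(v)$ for every $w$.

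For the opposite inequality, take $t$ and $J$ from Lemma \ref{pair}. The coordinate $t$ makes $V\times\PP^1$ a model of $K(C)$. Let $w=e\ord_{Q\times\PP^1}$. Then $w(\alpha\wedge dt)=v(\alpha)$, and $w(t-z)=\min\{0,v(z)\}$ for $z\in K$. With $z=t(P_i)$ and $z'=t(P_{m+i})$, we have
\[
\alpha\wedge d\log u_i=\frac{z-z'}{(t-z)(t-z')}\,\alpha\wedge dt.
\]
Since $z$ and $z'$ have different reductions,
\[
v(z-z')=\min\{0,v(z)\}+\min\{0,v(z')\}.
\]
Thus $w(\alpha\wedge d\log u_i)=v(\alpha)$ for all $i$, and \eqref{sum} gives $w(\theta)=mv(\alpha)-v(h_J)\le mv(\alpha)-m\lambda(v)$.
\end{proof}

On any normal model $V$ of $K$ we define $\Q$-divisors
\[
\Lambda_V=\sum_Q\lambda(\ord_Q)\,Q,\qquad M_V=\frac1{mp}\dv(c_p)-\Lambda_V.
\]
By \eqref{lambda}, the sum is finite, and the coefficient of $Q$ in $M_V$ is
\begin{equation}\label{mean}
\frac1m\Bigl(\frac1p\sum_Jv'(h_J)-\min_Jv'(h_J)\Bigr),
\end{equation}
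where $v'$ extends $\ord_Q$. So $M_V$ is effective. It does not change when $\omega$ is rescaled, and hence depends only on $(C,B)$. If some point has coefficient 1 in $B$, then it belongs to each of the $m$ pairs of every pairing. In that case the $\omega_J$ agree up to sign, and $M_V=0$.

\begin{example}
Let $B$ consist of the points $0,1,\infty,z$ of $\PP^1_K$, each with coefficient $\frac12$. Then $m=2$, and we may take $\omega=(dt)^2/(t(t-1)(t-z))$. Up to sign, the $h_J$ are $1$, $z$ and $1-z$, each occurring equally often. If $z$ vanishes to order $d>0$ along $Q$, then \eqref{mean} equals $d/6$. This is the value found in \cite[Example 8]{K2}, where it is compared with Kodaira's formula for a fiber of type $I_{2d}$.
\end{example}

Next we attach a pair $(C,B)$ to the situation of Theorem \ref{main}. Given a log resolution $\mu:Y\to X$, write $K_Y+\Gamma=\mu^*(K_X+D)$. For a component $E$ of $\Gamma$ of coefficient 1 with $\mu(E)=W$, let $f:E\to W$ be the induced morphism and $C$ its generic fiber, a smooth projective curve over $\C(W)$. Put $\Gamma_E=(\Gamma-E)|_E$ and $B=\Gamma_E|_C$. By adjunction,
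\[
K_E+\Gamma_E\sim_\Q f^*\bigl((K_X+D)|_W\bigr).
\]
Passing to a higher log resolution replaces $(E,\Gamma_E)$ by a crepant model, and leaves $(C,B)$ unchanged.

\begin{lemma}\label{place}
One can choose $\mu$ and $E$ so that the following hold.

(a) $W$ is normal, $C$ is geometrically connected of genus $0$, and $B$ has degree $2$ and coefficients in $[0,1]$.

(b) If no coefficient of $B$ equals $1$, then $E$ is the only LC place of $(X,D)$ with center $W$.

(c) Let $x$ be a point of the scheme $W$, let $g\in\OO_{X,x}$ with $g|_W\ne0$, and let $s\in\Q_{\ge0}$. Then $(X,D+s\dv g)$ is LC near $x$ if and only if $(E,\Gamma_E+s\dv f^*(g|_W))$ is LC over a neighborhood of $x$.
\end{lemma}

\begin{proof}
By successive blow-ups, take a log resolution $\mu$ of $(X,D)$ and of the ideal $I_W$, on which some LC place with center $W$ appears, and which carries an effective exceptional $\Q$-divisor $Z$ with $-Z$ $\mu$-ample. Write $I_W\OO_Y=\OO_Y(-Z_W)$, so that $-Z_W$ is $\mu$-nef.

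Since $X$ is KLT, every component $G$ of $\Gamma$ of coefficient 1 occurs in $\mu^*D$. Consider the ratios $\ord_GZ/\ord_G\mu^*D$ for these $G$. After we add a large multiple of $Z_W$ to $Z$, the largest ratio is attained at a component $E$ with $\mu(E)\subset W$. Then $\mu(E)=W$ by minimality. After we also add a small positive multiple of $E$ to $Z$, the largest ratio $\gamma$ is attained only at $E$. Both steps keep $-Z$ $\mu$-ample. For small rational $\epsilon>0$, the divisor
\[
\Gamma_\epsilon=\Gamma+\epsilon(Z-\gamma\mu^*D)
\]
has coefficient 1 along $E$, and all its other coefficients are less than 1.

Call a $\Q$-divisor $\Theta$ on $Y$ \emph{admissible} if it has SNC support, its coefficient along $E$ is 1, $\mu_*\Theta\ge0$, and $-(K_Y+\Theta)$ is $\mu$-nef. Both $\Gamma$ and $\Gamma_\epsilon$ are admissible. For an admissible $\Theta$, put $N=\lceil E-\Theta\rceil$. The positive part of $N$ is exceptional, and $R^1\mu_*\OO_Y(N-E)=0$ by (V). So we have an inclusion and a surjection
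\begin{equation}\label{lift}
\OO_X\supset\mu_*\OO_Y(N)\twoheadrightarrow f_*\OO_E(N|_E).
\end{equation}
This has the following consequence.
\begin{itemize}
\item[$(*)$] If the coefficients of $(\Theta-E)|_E$ are less than 1 over a neighborhood of $x\in W$, then so are those of $\Theta-E$ over a neighborhood of $x$ in $X$.
\end{itemize}
Indeed, the hypothesis says that $N|_E\ge0$ there. So the section 1 lifts to some $u\in\OO_{X,x}$ with $\dv\mu^*u+N\ge0$. As $u|_W=1$, this $u$ is a unit, and $N\ge0$ over a neighborhood of $x$.

(a) Take $\Theta=\Gamma_\epsilon$. Then $N\ge0$, and \eqref{lift} shows that the inclusions $\OO_W\subset f_*\OO_E\subset f_*\OO_E(N|_E)$ are equalities. Hence $W$ is normal, $C$ is geometrically connected, and $h^0(C,N|_C)=1$. Near the generic point of $W$ the fibers of $\mu$ have dimension at most 1, so $R^1\mu_*\OO_Y\to R^1f_*\OO_E$ is surjective there. By (R), $C$ has genus 0, and so $\deg B=2$. Now $h^0(C,N|_C)=1$ forces $N|_C=0$, which means that the coefficients of $(\Gamma_\epsilon-E)|_C$ lie in $[0,1)$. Let $\epsilon\to0$.

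(b) Apply $(*)$ to $\Theta=\Gamma$ at the generic point of $W$, and use (S).

(c) Fix $\epsilon$, and shrink $X$ so that $g$ is regular. Pass to a higher resolution, replacing $\Gamma$ and $\Gamma_\epsilon$ by their crepant pull-backs, so that these and $H=\dv\mu^*g$ are supported on one SNC divisor. By (S), the coefficients of $\Gamma_\epsilon-E$ are still less than 1. The two conditions in (c) say that $\Gamma+sH-E$ and its restriction to $E$, respectively, have coefficients at most 1 over a neighborhood of $x$. The first clearly implies the second. For the converse, apply $(*)$ to the admissible divisor $(1-\delta)(\Gamma+sH)+\delta\Gamma_\epsilon$ for rational $0<\delta<1$, and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\dim W>0$. Choose $E$ by Lemma \ref{place}, and apply the constructions above to $(C,B)$ over $K=\C(W)$. On every normal model $V$ of $K$ we take $K_V=\dv\alpha$.

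Let $L$ be a $\Q$-Cartier $\Q$-divisor on $W$ representing $(K_X+D)|_W$. The divisor $\frac1m\dv\theta+\Gamma_E-f^*L$ on $E$ is a rational multiple of the divisor of a function. It does not meet $C$, so we can take the function in $K$. After changing $L$ within its class, we therefore have
\[
\tfrac1m\dv\theta+\Gamma_E=f^*L.
\]
Thus a divisorial valuation $w$ with a center on $E$ has log discrepancy $A(w)=\frac1mw(\theta)-w(f^*L)$ with respect to $(E,\Gamma_E)$. Let $v$ be a divisorial valuation of $K$ with a center on $W$. Its extensions have centers on $E$ because $f$ is proper, and Theorem \ref{formula} gives
\begin{equation}\label{a}
a(v):=\min_{w|_K=v}A(w)=v(\alpha)-v(L)-\lambda(v).
\end{equation}

We claim that $a(v)>0$. The pair $(E,\Gamma_E)$ is LC. If $A(w)=0$ for some $w$ extending $v$, then by (S) the center of $w$ on $E$ is an LC center of $(Y,\Gamma)$. Its image is the center of $v$, which is then an LC center of $(X,D)$ strictly contained in $W$. This contradicts minimality.

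For a proper birational morphism $\nu:V\to W$ with $V$ normal, we define
\[
D_V=\sum_Q\bigl(1-a(\ord_Q)\bigr)Q.
\]
Its coefficients are less than 1. By \eqref{a}, the sum is finite and
\begin{equation}\label{adj}
K_V+D_V=\nu^*L+\Lambda_V.
\end{equation}

\emph{Proof of (1) and (2).} For $V=W$, equation \eqref{adj} gives
\[
K_W+M_W+D_W=L+\tfrac1{mp}\dv(c_p)\sim_\Q(K_X+D)|_W.
\]

Let $Q$ be a prime divisor on $W$ with generic point $x$, and let $g\in\OO_{X,x}$ be any lift of a uniformizer of $\OO_{W,x}$. The divisorial valuations of $K(C)$ whose center on $E$ maps onto $Q$ are those which restrict to positive multiples of $\ord_Q$. So $a(\ord_Q)$ is the LC threshold of $f^*(g|_W)$ with respect to $(E,\Gamma_E)$ over $x$. By Lemma \ref{place}(c),
\[
a(\ord_Q)=\max\{s\mid (X,D+s\dv g)\text{ is LC near }x\}.
\]
The right hand side does not involve $E$, and the left hand side does not involve $g$. Hence $D_W$ is canonically determined. Moreover $a(\ord_Q)\le1$, because $D\ge0$ and $g$ vanishes on a divisor through $x$. Hence $D_W$ is effective.

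We have seen that $M_W$ is effective and depends only on $(C,B)$. If there is only one LC place with center $W$, then $(C,B)$ is determined by the germ of $(X,D)$ at the generic point of $W$. If there are several, then $B$ has a coefficient 1 by Lemma \ref{place}(b), and $M_W=0$. In either case $M_W$ is determined by that germ, on which $D$ and $D'$ coincide.

\emph{Proof of (3).} Put $r=p!$, and let $U\subset K$ be the $\C$-vector space spanned by the functions $c_l^{r/l}$, $1\le l\le p$. Take a log resolution $\nu:V\to W$ of $(W,D_W)$ on which the rational map defined by $U$ is a morphism. Since $\nu_*D_V=D_W$, the support of $D_V$ is SNC. By \eqref{lambda}, the coefficient of a prime divisor $Q$ in $mr\Lambda_V$ is the least order along $Q$ of an element of $U$. So the divisors
\[
S=\dv(c)-mr\Lambda_V,\qquad 0\ne c\in U,
\]
form a linear system on $V$ without base points. Take $c$ general. By Bertini's theorem and $mr\ge2$, the divisor $D_V+\frac1{mr}S$ has SNC support and coefficients less than 1. By \eqref{adj},
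\[
K_V+D_V+\tfrac1{mr}S=\nu^*\bigl(L+\tfrac1{mr}\dv c\bigr).
\]
Let $M'_W=\frac1{mr}\nu_*S$. It is effective, and $M'_W\sim_\Q-\Lambda_W\sim_\Q M_W$. Pushing the last displayed equation forward, we find that $K_W+M'_W+D_W$ equals the $\Q$-Cartier divisor $L+\frac1{mr}\dv c$. Its pull-back is thus $K_V+D_V+\frac1{mr}S$, and $(W,M'_W+D_W)$ is KLT.
\end{proof}

\begin{remark}
In the terminology of \cite{A}, $D_V$ is the discriminant of $(E,\Gamma_E)$ on $V$, and by \eqref{adj} the moduli part is $-\Lambda_V$. The proof of (3) therefore also recovers the semi-ampleness of the moduli part, with an explicit multiple: $-m\,p!\,\Lambda_V$ is free on the model $V$ chosen there, and $p\le(2m)!$.
\end{remark}

\end{document}
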